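\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\mbf}{\mathbf}
\newcommand{\msc}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\imp}{\Longrightarrow}
\newcommand{\ifff}{\Longleftrightarrow}
\newcommand{\conj}{\ \&\ }
\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}
\renewcommand{\S}{\mathbf S}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}


\begin{document}

\title[Semilattices with operators fixing the top]%
{Congruence Lattices of Semilattices with Operators Fixing the Top
Are Lattices of Quasi-equational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Nation showed that if $\S$ is a join semilattice with $0$
and $1$, and $\msc F$ is a group of operators fixing $1$, then
$\op{Con}(\S,+,0,\msc F)$ is isomorphic to the lattice of quasi-equational
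theories of some quasivariety. They obtained the same conclusion for
reductive, right cancellative monoids. We give a short, self-contained proof,
in which the operation symbols compose freely and the isomorphism is written
down directly. It applies to an arbitrary set of operators fixing $1$.
\end{abstract}

\maketitle

\section{Introduction}

Adaricheva and Nation~\cite{AN1} proved that the lattice $\op{QTh}(\msc K)$
of quasi-equational theories of a quasivariety $\msc K$ always has the form
$\op{Con}(\S,+,0,\msc F)$, where $\S$ is a join semilattice with $0$ and
$\msc F$ is a set of \emph{operators}, that is, endomorphisms of $(S,+,0)$.
This note is about the converse. Some hypothesis is needed, since the chain
$\omega+1$ is such a congruence lattice and is not a lattice of
quasi-equational theories~\cite[Section~5]{AN2}.

The converse holds in the following settings.
\begin{itemize}
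\item There are no operators (Gorbunov and Tumanov~\cite{GT}).
\item The operators are arbitrary, but one allows implicational theories in
a language without equality (Nation~\cite{JBN}).
\item The semilattice has a largest element $1$, and the operators fix $1$ and
form a group, or more generally a reductive, right cancellative monoid
(Adaricheva and Nation~\cite[Corollary~7]{AN2}). Here \emph{reductive} means
that for all $f,g$ there is an $h$ with $f=hg$ or $g=hf$.
\end{itemize}
We give a new proof of the third result, which is the main theorem of
\cite{AN2}, and remove its conditions on the monoid.

The original proof has three stages. First, for a quasivariety whose
operation symbols compose as in the opposite of the given monoid,
quasi-identities are reduced to one variable \cite[Theorem~3]{AN2}. Next,
further axioms are added, and the relative congruences and endomorphisms of
the one-generated free structure are computed \cite[Theorem~6]{AN2}. Finally,
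the general representation theorem \cite[Theorem~6]{AN1} turns this
information into a lattice of theories.

Our observation is that the operation symbols need not compose as the
operators do. We let them generate a free monoid, and leave it to the
predicates to record the action on $\S$. Equations are then solved by comparing
words, so no hypothesis on the monoid is called for. Every quasi-identity
reduces to implications $P_s(x)\imp P_t(x)$ with $s,t\in S$, and a congruence
can be read off from these at once. The second and third stages disappear.
Since the quasivariety is specified by its generating structures, there is
also no separate list of axioms to verify.

Several ingredients are borrowed. The predicates indexed by $S$ go back to
\cite{GT}. From \cite{AN2} we take the use of unary operations for the
operators, and the device of eliminating variables by substituting a constant
at which all predicates hold; that device is credited there to
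Gorbunov~\cite{VG}. Our treatment of equations is the unary case of
unification of terms~\cite{JAR}. Representations of this kind are studied
further in the monograph~\cite{AHNN}. No result from these sources is used in
the proof, which occupies Sections~\ref{words}--\ref{mainsec}.

We recall the terminology. Structures may have both operations and relations.
A \emph{quasi-identity}, or \emph{law}, is a universally quantified
implication $\lambda\imp\rho$, where $\rho$ is an atomic formula and $\lambda$
is a finite, possibly empty, conjunction of atomic formulae. The
\emph{theory} of a class of structures is the set of laws true in all its
members, and the quasivariety \emph{generated} by the class consists of all
models of this theory. The lattice $\op{QTh}(\msc K)$ consists of the theories
that contain the theory of $\msc K$, ordered by inclusion. An \emph{ideal} of
$\S$ is a set $I\subseteq S$ such that $0\in I$, and $s+t\in I$ if and only if
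$s,t\in I$.

\section{Structures built from words}\label{words}

In Sections~\ref{words}--\ref{mainsec}, $\S$ has a largest element $1$, and
$\msc F$ is any set of operators with $f(1)=1$ for all $f\in\msc F$. Our
language has a constant $e$, a unary operation symbol $f$ for each
$f\in\msc F$, and a unary predicate $P_s$ for each $s\in S$.

Let $W$ be the set of all words in the alphabet $\msc F$, including the empty
word. Words are multiplied by concatenation, and no relation among the
operators is imposed on them. For a word $p=f_1\cdots f_n$, a variable $x$ and
an element $s\in S$, put
\[ p(x)=f_1(\cdots f_n(x)\cdots), \qquad s^p=f_n(\cdots f_1(s)\cdots). \]
Thus every term has the form $p(x)$ or $p(e)$. The map $s\mapsto s^p$ is an
operator fixing $1$, and $s^{pq}=(s^p)^q$.

For each proper ideal $I$ of $\S$, define a structure $\A_I$ on the set
$W\cup\{e\}$, where $e\notin W$. Every operation fixes $e$, and every
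predicate holds at $e$. For $u\in W$, let
\[ f(u)=fu, \qquad\qquad P_s(u) \text{ holds if and only if } s^u\in I. \]
Let $\msc K$ be the quasivariety generated by these structures.

\begin{lm}\label{laws}
The following hold in $\msc K$, for all $s,t\in S$ and $p,q\in W$.
\begin{enumerate}
\item $P_0(x)$, \ $P_s(e)$ \ and \ $p(e)\approx e$.
\item $P_{s+t}(x)\ifff P_s(x)\conj P_t(x)$.
\item $P_s(p(x))\ifff P_{s^p}(x)$.
\item $p(x)\approx e\ifff P_1(x)$.
\item $p(x)\approx p(y)\ifff x\approx y$.
\item $p(x)\approx q(y)\ifff P_1(x)\conj P_1(y)$, if neither of $p,q$ is a
prefix of the other.
\item $x\approx p(x)\ifff P_1(x)$, if $p$ is nonempty.
\end{enumerate}
\end{lm}

\begin{proof}
Each item is a finite set of laws, so it suffices to check it in $\A_I$.
There the term $p(x)$ fixes $e$ and sends a word $u$ to the word $pu$.
Items (1) and (2) hold because $I$ is an ideal and $s\mapsto s^u$ is an
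operator, and (3) holds because $s^{pu}=(s^p)^u$. As $1^u=1\notin I$, the
predicate $P_1$ holds only at $e$, which gives (4). Items (5)--(7) now follow
from three facts about words: $pu=pv$ implies $u=v$; if $pu=qv$, then one of
$p,q$ is a prefix of the other; and $u=pu$ only when $p$ is empty.
\end{proof}

Below, (1)--(7) refer to the items of this lemma.

\section{Reduction to one variable}\label{reduction}

Call an equation $x\approx p(y)$ a \emph{link} if $x$ and $y$ are distinct
variables. The word $p$ may be empty.

\begin{lm}\label{atoms}
In $\msc K$, each atomic formula is equivalent to a link or to a finite,
possibly empty, conjunction of formulae $P_s(x)$. No new variables are needed.
\end{lm}

\begin{proof}
Predicate formulae, and equations in which $e$ occurs, are covered by (1), (3)
and (4). Consider $p(x)\approx q(y)$, where $x$ and $y$ may coincide. Either
(6) applies, or by symmetry we may assume that $q=pr$. In that case (5) turns
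the equation into $x\approx r(y)$. If $x$ and $y$ are distinct, this is a link.
If they coincide, it is either $x\approx x$ or, by (7), equivalent to $P_1(x)$.
\end{proof}

\begin{thm}\label{reduce}
Modulo the theory of $\msc K$, every quasi-identity is equivalent to a finite
set of laws of the form $P_s(x)\imp P_t(x)$.
\end{thm}

\begin{proof}
We use induction on the number of variables in the law $\lambda\imp\rho$.
After applying Lemma~\ref{atoms} and treating the conjuncts of the conclusion
separately, we may assume that each atomic formula in the law is a link or
has the form $P_s(x)$.

If $\lambda$ contains a link $x\approx p(y)$, delete it and substitute $p(y)$
for $x$ throughout. This gives an equivalent law with fewer variables, and
induction applies. Otherwise, by (1) and (2), we may write $\lambda$ as
\[ P_{s_1}(x_1)\conj\cdots\conj P_{s_n}(x_n), \]
where $x_1,\dots,x_n$ are the distinct variables of the law. Substituting $e$
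for a variable makes the corresponding conjunct true.

Suppose that $\rho$ is $P_t(x_i)$. Substituting $e$ for all the other
variables yields $P_{s_i}(x_i)\imp P_t(x_i)$, and this in turn implies the
original law.

Suppose that $\rho$ is a link $x_i\approx p(x_j)$. Substitute $e$ for all
variables but $x_i$, and separately for all variables but $x_j$. By (1) and
(4), the results are
\[ P_{s_i}(x_i)\imp P_1(x_i) \qquad\text{and}\qquad
   P_{s_j}(x_j)\imp P_1(x_j). \]
Conversely, these two laws and $\lambda$ give $x_i\approx e\approx p(x_j)$
by (4).
\end{proof}

\section{Semilattices with operators fixing the top}\label{mainsec}

For a congruence $\theta$, call an ideal \emph{$\theta$-closed} if it is a
union of $\theta$-classes. We need one standard fact, valid in any join
semilattice with $0$; compare the proof of \cite[Theorem~2]{AN1}.

\begin{lm}\label{separate}
If $(s,t)\notin\theta$, then some $\theta$-closed ideal contains exactly one
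of $s$ and $t$.
\end{lm}

\begin{proof}
By symmetry, assume that $t/\theta\nleq s/\theta$ in $\S/\theta$. Take the
ideal $\{r\in S: r/\theta\leq s/\theta\}$.
\end{proof}

\begin{thm}\label{main}
Let\/ $\S$ be a join semilattice with $0$ and $1$, and let $\msc F$ be any set
of operators on\/ $\S$ that fix $1$. Then the quasivariety $\msc K$ of
Section~\ref{words} satisfies
\[ \op{QTh}(\msc K)\cong\op{Con}(\S,+,0,\msc F). \]
\end{thm}

\begin{proof}
For $T\in\op{QTh}(\msc K)$, let
\[ \theta_T=\{(s,t)\in S^2 : P_s(x)\ifff P_t(x)
   \text{ holds in all models of } T\}. \]
This equivalence relation is compatible with $+$ by (2), and with each
$f\in\msc F$ by (3). So it is a congruence.

Clearly $T\subseteq T'$ implies $\theta_T\subseteq\theta_{T'}$. Conversely, by
(2), the law $P_s(x)\imp P_t(x)$ lies in $T$ exactly when
$(s,s+t)\in\theta_T$. Hence if $\theta_T\subseteq\theta_{T'}$, every law of
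this form in $T$ is also in $T'$, and Theorem~\ref{reduce} gives
$T\subseteq T'$. Thus $T\mapsto\theta_T$ is an order embedding.

To see that it is onto, take a congruence $\theta$, and let $T$ be the theory
of the structures $\A_I$ with $I$ proper and $\theta$-closed. (If there are
none, $T$ consists of all laws.) Then $T\in\op{QTh}(\msc K)$. If
$(s,t)\in\theta$, then $(s^u,t^u)\in\theta$ for every word $u$. So $P_s$ and
$P_t$ agree in each of these structures, and $(s,t)\in\theta_T$. If
$(s,t)\notin\theta$, the ideal $I$ given by Lemma~\ref{separate} is proper,
and $P_s$ and $P_t$ disagree at the empty word in $\A_I$. Then
$(s,t)\notin\theta_T$. Therefore $\theta_T=\theta$.
\end{proof}

Taking for $\msc F$ the set of maps by which a monoid acts, we recover the
theorem of Adaricheva and Nation.

\begin{cor}[\cite{AN2}]
Suppose that a group, or a reductive, right cancellative monoid, $\M$ acts by
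operators fixing $1$ on a join semilattice $\S$ with $0$ and $1$. Then
$\op{Con}(\S,+,0,\M)$ is isomorphic to the lattice of quasi-equational
theories of a quasivariety.
\end{cor}

\section{Adjoining a top, and the dual leaf}

We give one application of the extra generality. Write $\mbf L\dot+\mbf 1$ for
a lattice $\mbf L$ with a new largest element adjoined, and $\Delta$ for the
least congruence.

\begin{cor}\label{newtop}
Let $(\S,+,0,\msc F)$ be any semilattice with operators, with or without a
largest element, and let $\theta$ be one of its congruences. Then
$[\Delta,\theta]\dot+\mbf 1$ is isomorphic to a lattice of quasi-equational
theories.
\end{cor}

\begin{proof}
Form $\S'$ by adjoining a new largest element $1$ to $\S$, and extend each
$f\in\msc F$ by $f(1)=1$. For each $\theta$-closed ideal $I$ of $\S$,
including $I=S$, add the operator $c_I$ that sends $I$ to $0$ and the rest of
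$S'$ to $1$.

Let $\psi$ be a congruence of the resulting algebra, other than the largest.
Then $(0,1)\notin\psi$, so compatibility with $c_I$ makes each of these ideals
a union of $\psi$-classes. Taking $I=S$ shows that $\{1\}$ is a class, and
Lemma~\ref{separate} shows that $\psi$ restricts on $S$ to a congruence below
$\theta$. Conversely, if $\varphi\leq\theta$ in $\op{Con}(\S,+,0,\msc F)$,
then $\varphi\cup\{(1,1)\}$ is a congruence of the new algebra, and not the
largest. So the new congruence lattice is $[\Delta,\theta]\dot+\mbf 1$, and
Theorem~\ref{main} applies.
\end{proof}

The \emph{dual leaf} is obtained by dualizing the lattice of convex subsets
of a four-element chain and adjoining a new top. Section~3 of \cite{AN2}
represents it as the congruence lattice of a semilattice with two operators,
and asks whether it is a lattice of quasi-equational theories. Applying
Corollary~\ref{newtop} to that representation, with $\theta$ the unique
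coatom, shows that it is.

As we recall it, the monograph \cite{AHNN} also treats the leaf and other
lattices with an adjoined bound. We have not been able to consult it for a
comparison, and claim no priority for the statements in this section.

\section{Summary and a question}

The representation rests on two facts. Equations between words can be solved
by cancellation, and a constant satisfying every predicate lets us discard
all variables but one. Neither depends on how the operators compose. If $\S$
is finite, the language of $\msc K$ is finite as well.

The hypothesis $f(1)=1$ was used to ensure that $P_1$ holds only at $e$.
Without it, one would have to identify with $e$ every word $u$ for which
$1^u\in I$, and the cancellation law (5) could then fail.

\medskip
\emph{Question:} If $\S$ has a largest element, is $\op{Con}(\S,+,0,\msc F)$
a lattice of quasi-equational theories for every set $\msc F$ of operators?

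\end{document}
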